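\documentclass[12pt,english,a4paper]{smfart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{smfthm}
\usepackage[headings]{fullpage}
\usepackage{amssymb}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Qpbar}{\overline{\mathbf{Q}}_p}
\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\afont}{\mathbf{A}}
\newcommand{\bfont}{\mathbf{B}}
\newcommand{\efont}{\mathbf{E}}
\newcommand{\dfont}{\mathrm{D}}
\newcommand{\at}{\widetilde{\mathbf{A}}}
\newcommand{\bt}{\widetilde{\mathbf{B}}}
\newcommand{\et}{\widetilde{\mathbf{E}}}
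\newcommand{\dpar}[1]{(\!( #1 )\!)}
\newcommand{\dcroc}[1]{[\![ #1 ]\!]}

\title[Lubin-Tate overconvergence and the cyclotomic connection]
{Lubin-Tate overconvergence and \\ the cyclotomic connection}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass{11F; 11S; 12H}

\keywords{$(\varphi,\Gamma)$-module; Lubin-Tate group; overconvergence; $F$-analytic representation; Taylor series}

\begin{document}

\begin{abstract}
Let $F \subset K$ be finite extensions of $\mathbf{Q}_p$. Berger proved that the Lubin-Tate $(\varphi,\Gamma)$-module of an $F$-analytic representation of $\mathrm{Gal}(\overline{\mathbf{Q}}_p/K)$ is overconvergent. His proof uses a computation of locally analytic vectors in rings of periods, a monodromy theorem in several variables, and Kedlaya's theory of slopes.

We give a short proof that needs none of these. We apply a single Taylor series, in one variable, to a basis of the cyclotomic $(\varphi,\Gamma)$-module, and then make the resulting basis integral by successive approximations. We also recover Berger's equivalence between $F$-analytic representations and \'etale $F$-analytic $(\varphi,\Gamma)$-modules over the Robba ring.
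\end{abstract}

\maketitle

\tableofcontents

\setlength{\baselineskip}{18pt}

\section*{Introduction}

Let $F \subset K$ be finite extensions of $\Qp$, and write $G_K$ for $\Gal(\Qpbar/K)$. Fontaine \cite{F90} used the cyclotomic tower of $K$ to describe the $p$-adic representations of $G_K$ by $(\phi,\Gamma)$-modules. Cherbonnier and Colmez \cite{CC98} showed that all these modules are overconvergent. They are therefore defined on annuli, where one can differentiate the action of $\Gamma$ and get a connection \cite{B02}.

There is a parallel description of the $F$-linear representations of $G_K$ which uses a Lubin-Tate tower of $F$ \cite{KR09}, but in this setting overconvergence can fail \cite{FX13}. Call an $F$-linear representation $V$ \emph{$F$-analytic} if, for each embedding $\tau : F \to \Qpbar$ other than the identity, $\Cp \otimes_F^\tau V$ has a basis that is fixed by an open subgroup of $G_K$. By Hilbert's theorem 90, this is the same as asking that these semilinear representations be trivial. The purpose of this article is to give a simpler proof of the following theorem of Berger (theorem C of \cite{B16}).

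\begin{enonce*}{Theorem A}
Every $F$-analytic representation of $G_K$ has an overconvergent Lubin-Tate $(\phi_q,\Gamma_K)$-module.
\end{enonce*}

There is no restriction on $p$, on $F$, on $K$ or on the uniformizer that defines the tower. The same construction gives theorem D of \cite{B16}.

\begin{enonce*}{Theorem B}
The $F$-analytic representations of $G_K$ and the \'etale $F$-analytic $(\phi_q,\Gamma_K)$-modules over the Robba ring form equivalent categories, via $V \mapsto \dfont^\dagger_{\rig}(V)$.
\end{enonce*}

Kisin and Ren \cite{KR09} had treated crystalline representations, and Fourquaux and Xie \cite{FX13} some reducible ones. To our knowledge, Berger's argument is the only proof of the general case so far; Poyeton's extension to $B$-pairs \cite{P20} relies on it. That argument has three main steps. The first is to determine the locally $F$-analytic vectors of a large ring of periods (theorem 4.4 of \cite{B16}). The second is to solve a system of partial differential equations in $[F:\Qp]-1$ variables and to glue the solutions (theorem 6.1 of ibid). The third is to descend from the Robba ring, using the theory of slopes \cite{K05}. We neither use nor reprove these results. Apart from standard properties of rings of periods, our proof of theorem A rests only on the cyclotomic theorem of Cherbonnier and Colmez and on Tate's normalized traces, and both of these also underlie \cite{B16}.

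Here is the idea. Let $t$ be the usual cyclotomic period, let $e_1,\hdots,e_d$ be a basis of the cyclotomic $(\phi,\Gamma)$-module of $V$, and let $\partial = d/dt$ be its connection. On a closed annulus, we approximate $t$ by an element $t'$ that comes from the Lubin-Tate coefficient rings, and we set
\[ f_i = \sum_{k \geq 0} \frac{(t'-t)^k}{k!} \, \partial^k(e_i). \]
Informally, $f_i$ is the value of $e_i$ at $t'$. Galois and Frobenius move $t'$ to other Lubin-Tate elements, so Taylor's formula shows that they act on the $f_i$ with Lubin-Tate coefficients. The obstacle is that $\partial$ may have poles at the zeros of $t$, and our annulus contains one such zero for each embedding $\tau$. If $V$ is $F$-analytic, the only pole is at $\tau=\Id$, and we cancel it by taking $t'$ divisible by the Lubin-Tate period $t_\pi$.

Several ingredients are borrowed. Starting from the cyclotomic module, and reading $F$-analyticity as a divisibility of derivatives, are ideas of \cite{B16}; our proposition \ref{poles} plays the role of lemma 10.2 there. Expanding in the difference between a period and an approximation of it is a method of Berger and Colmez \cite{BC16}, also used in \cite{B16} and \cite{GP21}. The series defining $f_i$ is the classical one for changing the Frobenius lift of a module with connection (see \S 3.4 of \cite{T98}). The successive approximations of theorem \ref{criterion} are a variant of those in lemma 6.1.1 of \cite{K05}. What we add is the remark that moving $t$ alone is enough, and that the resulting coefficients can be recognized by Newton's method, so that no ring of analytic vectors has to be computed.

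\subsection*{Structure of the article} Section \ref{rings} recalls standard material. In section \ref{levels}, we define the ring in which $t'$ is chosen. In section \ref{critsec}, we show that overconvergence can be detected on one closed annulus. Section \ref{cycsec} locates the poles of the cyclotomic connection, and section \ref{mainsec} contains the proofs of theorems A and B.

\section{Rings of periods and Lubin-Tate $(\phi,\Gamma)$-modules}
\label{rings}

References for this section are \cite{CC98}, \S 2 of \cite{B02}, \S\S 8--9 of \cite{C02}, \S 1 of \cite{KR09}, \S 1 of \cite{FX13} and \cite{FF18}. Fix a uniformizer $\pi$ of $F$. Let $q=p^h$ be the order of the residue field of $F$, let $F_0$ be the maximal unramified subfield of $F$, and let $\Sigma$ be the set of embeddings $F \to \Qpbar$. Let $\chi_\pi : G_F \to \OO_F^\times$ be the Lubin-Tate character and let $\chi$ be the cyclotomic character. If $L/F$ is finite, put $H_L = G_L \cap \ker \chi_\pi$ and $\Gamma_L = G_L/H_L$.

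Let $\et$ be the tilt of $\Cp$, with the absolute value induced by $|p|=1/p$. Put $\at = \OO_F \otimes_{\OO_{F_0}} W(\et)$ and $\bt = \at[1/\pi]$. These rings carry an action of $G_F$ and an automorphism $\phi_q = \Id \otimes \phi^h$, and $\at^{\phi_q=1}=\OO_F$. For $r>0$, let $\bt^{(0,r]}$ be the ring of those $x = \sum_{k \gg -\infty} \pi^k [x_k]$ in $\bt$ for which $|\pi|^k |x_k|^r \to 0$, and let\footnote{Our parameter $r$ is inversely proportional to the one used in \cite{B02} and \cite{B16}.}
\[ |x|_r = \max_k |\pi|^k |x_k|^r. \]
This is a $G_F$-invariant multiplicative norm, for which the Teichm\"uller map is continuous, and $|\phi_q(x)|_r = |x|_{qr}$. The ring $\at^{(0,r]} = \at \cap \bt^{(0,r]}$ is complete, and its topology is finer than the weak topology. Let $\at^\dagger$ and $\bt^\dagger$ be the unions of these rings over $r>0$. If $x \in \at^{(0,s]}$ and $r \leq s$, then $|x|_r \leq |x|_s^{r/s}$. Hence if $z \in \at^\dagger$ has a nonzero image $\overline{z}$ in $\et$, then
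\begin{equation}\label{teich}
| z/[\overline{z}] - 1 |_r \leq |\pi|^{1/2} \quad \text{for all small enough $r$.}
\end{equation}

For $I=[r,s]$ with $0<r \leq s$, let $\bt^I$ be the completion of $\bt^{(0,s]}$ for $|\cdot|_I = \max(|\cdot|_r,|\cdot|_s)$. Given $\rho>0$, we use the notation
\[ I=[\rho,q\rho], \qquad J=[\rho,\rho], \qquad J'=[q\rho,q\rho] \]
in sections \ref{critsec} to \ref{mainsec}. We think of $I$ as an annulus with boundary circles $J$ and $J'$. By definition, $\bt^I$ is a closed subring of $\bt^J \times \bt^{J'}$. There are two maps from $\bt^I$ to $\bt^J$: the restriction map, which we omit from the notation, and $\phi_q$, which factors through $\bt^{J'}$.

Let $u \in \at$ be the Lubin-Tate variable, so that $\phi_q(u)=[\pi](u)$ and $g(u) = [\chi_\pi(g)](u)$. Let $\afont \subset \at$ be the $\pi$-adic completion of the maximal unramified extension of the $\pi$-adic completion of $\OO_F\dcroc{u}[1/u]$. Its residue field $\efont$ is separably closed and dense in $\et$. Put $\bfont = \afont[1/\pi]$ and $\bfont^\dagger = \bfont \cap \bt^\dagger$. A subscript $L$ denotes invariants under $H_L$. The field $\efont$ is the union of the local fields $\efont_L$, with $\Gal(\efont/\efont_L)=H_L$, and $\afont_L$ is closed in $\at$ for the weak topology. The field $\bfont_F^\dagger$ consists of the Laurent series in $u$ with bounded coefficients in $F$ that converge on some annulus $c \leq |u| < 1$, and $\bfont_L^\dagger$ is its unramified extension with residue field $\efont_L$. In particular, every element of $\efont_L$ lifts to $\afont_L \cap \at^\dagger$.

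Let $V$ be an $F$-linear representation of $G_K$, of dimension $d$. Its Lubin-Tate $(\phi_q,\Gamma_K)$-module is $\dfont(V) = (\bfont \otimes_F V)^{H_K}$. For $L/K$ finite, put $\dfont_L^\dagger(V) = (\bfont^\dagger \otimes_F V)^{H_L}$. We say that $V$ is \emph{overconvergent} if $\dfont_K^\dagger(V)$ contains a basis of $\dfont(V)$. In such a basis, $\phi_q$ and all the elements of $\Gamma_K$ have their matrices in $\GL_d(\bfont^\dagger_K)$. We also recall the basic step of Fontaine's theory: if $Q \in \GL_d(\afont)$, then $\phi_q(W)=WQ$ for some $W \in \GL_d(\afont)$. Two solutions of this equation in $\GL_d(\at)$ differ by an element of $\GL_d(\OO_F)$, so that
\begin{equation}\label{lang}
\text{if $W \in \GL_d(\at)$ and $W^{-1}\phi_q(W) \in \GL_d(\afont)$, then $W \in \GL_d(\afont)$.}
\end{equation}

Finally, let $X=[\varepsilon]-1$ be the cyclotomic variable, let $t=\log(1+X)$, and let $t_\pi$ be the Lubin-Tate logarithm of $u$. We have $\phi_q(t)=qt$, $g(t)=\chi(g)t$ and $g(t_\pi) = \chi_\pi(g) t_\pi$. Suppose that $I=[\rho,q\rho]$ with $\rho \notin p^{\ZZ}$. For each $\tau \in \Sigma$, there is a unique $n \in \ZZ$ such that $p^{-n} \in I$ and $\phi^{-n}=\tau$ on $F_0$. Fontaine's map $\theta$ then gives a continuous homomorphism
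\[ \theta_\tau = \tau \otimes (\theta \circ \phi^{-n}) : \bt^I \to \Cp, \]
which commutes with $G_K$ if $K$ contains $\tau(F)$. The periods $t$ and $t_\pi$ have simple zeros, along the orbit of $\theta$ under $\phi$ and under $\phi_q$ respectively, and no other zeros (see \cite{FF18}, and also \cite{B02} and \cite{C02}). On $I$, this reads
\begin{equation}\label{zeros}
(\theta_\tau)_{\tau \in \Sigma} : \bt^I / t \bt^I \xrightarrow{\sim} \prod_{\tau \in \Sigma} \Cp \qquad\text{and}\qquad \ker \theta_{\Id} = t_\pi \bt^I.
\end{equation}
In particular, $t/t_\pi \in \bt^I$, and $\theta_\tau(t_\pi) \neq 0$ if $\tau \neq \Id$.

\section{Elements of finite level}
\label{levels}

A \emph{level} is a pair $\alpha=(L,m)$, where $L$ is a finite extension of $F$ and $m \geq 0$. The levels form a directed set. Let $\afont_\alpha$, $\bfont_\alpha$ and $\efont_\alpha$ be the images of $\afont_L$, $\bfont_L$ and $\efont_L$ under $\phi_q^{-m}$. For any interval $I=[r,s]$, let $R_\alpha^I$ be the closure of $\bfont_\alpha \cap \bt^{(0,s]}$ in $\bt^I$, and let
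\[ R^I = \bigcup_\alpha R_\alpha^I. \]
This is a directed union of closed $F$-subalgebras of $\bt^I$, and $H_L$ acts trivially on $R^I_{(L,m)}$. The period $t_\pi$ is a limit of polynomials in $u$, so it lies in every $R^I_\alpha$.

\begin{lemm}\label{dense}
The ring $R^I$ is dense in $\bt^I$.
\end{lemm}

\begin{proof}
The finite sums $\sum \pi^k [x_k]$ with $x_k \in \efont$ are dense in $\bt^I$, so we only need to approximate $[x]$ for $x \in \efont_L^\times$. Lift $x$ to $z \in \afont_L \cap \at^\dagger$. If $m$ is large, then $\phi_q^{-m}(z) \in R^I$, and \eqref{teich} shows that $\phi_q^{-m}(z/[x]) = 1+w_m$ with $|w_m|_I \leq |\pi|^{1/2}$. Therefore $\phi_q^{-m}(z)^{q^m} = [x] (1+w_m)^{q^m}$ tends to $[x]$.
\end{proof}

\begin{lemm}\label{newton}
Let $x \in \bt^I$ be a root of a polynomial $\Phi$ with coefficients in $R^I$. If $\Phi'(x)$ is a unit of $\bt^I$, then $x \in R^I$. In particular, an element of $R^I$ that is a unit of $\bt^I$ is a unit of $R^I$.
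\end{lemm}

\begin{proof}
By lemma \ref{dense}, there is $b \in R^I$ with $|1-b\Phi'(x)|_I<1$. Put $\Psi(z) = z-b\Phi(z)$. We have $\Psi(x+w)-x = (1-b\Phi'(x))w + \mathrm{O}(w^2)$, so the iterates $\Psi^n(z)$ tend to $x$ whenever $z$ is close enough to $x$. Take such a $z$ in $R^I$, and take $\alpha$ such that $R^I_\alpha$ contains $z$, $b$ and the coefficients of $\Phi$. All the iterates lie in the closed ring $R_\alpha^I$, and hence so does $x$. The last assertion is the case of a polynomial of degree $1$.
\end{proof}

\section{A criterion for overconvergence}
\label{critsec}

Fix $\rho>0$, and hence $I$, $J$ and $J'$. Both restriction and $\phi_q$ send $R_\alpha^I$ to $R_\alpha^J$. We measure how far $x \in \bt^J$ is from being integral by
\[ \delta(x) = \inf \{ |x-a|_\rho : a \in \at^{(0,\rho]} \}. \]
For matrices, $\delta$ and the norms are defined by taking the maximum over the entries.

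\begin{lemm}\label{delta}
If $x \in \bt^I$, then $\delta(\phi_q(x)) \leq \delta(x)^q$. If moreover $\delta(x)=0$, then $x \in \at^{(0,q\rho]}$.
\end{lemm}

\begin{proof}
Suppose first that $x = \sum \pi^k [x_k]$ is in $\bt^{(0,q\rho]}$, and put $x^- = \sum_{k<0} \pi^k [x_k]$. Adding an element of $\at$ to $x$ does not change $x^-$, so that $\delta(x) = |x^-|_\rho$. Since $|\pi|^k>1$ for $k<0$, we get
\[ \delta(\phi_q(x)) = |x^-|_{q\rho} = \max_{k<0} |\pi|^k |x_k|^{q\rho} \leq \delta(x)^q. \]
The first assertion follows by continuity. If $\delta(x)=0$ and $x$ is the limit of $z_n \in \bt^{(0,q\rho]}$, then the same formulas give $|z_n^-|_I \to 0$. Hence $x$ is the limit of the elements $z_n-z_n^-$ of the complete ring $\at^{(0,q\rho]}$.
\end{proof}

\begin{lemm}\label{split}
Given $L$, the following holds for $\alpha=(L,m)$ if $m$ is large enough.
\begin{enumerate}
\item If $0 < \epsilon \leq 1$ and $x \in R_\alpha^J$ satisfies $\delta(x) \leq \epsilon$, then there exists $y \in R_\alpha^I$ such that $|y|_I \leq \epsilon$ and $x-y \in \afont_\alpha \cap \at^{(0,\rho]}$.
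\item We have $R_\alpha^J \cap \at^{(0,\rho]} \subset \afont_\alpha$.
\end{enumerate}
\end{lemm}

\begin{proof}
Lift a uniformizer of $\efont_L$ to $\afont_L \cap \at^\dagger$, and let $w$ be the image of this lift under $\phi_q^{-m}$. We have $\efont_\alpha = \kappa\dpar{\overline{w}}$ for a finite field $\kappa$. If $m$ is large, then \eqref{teich} shows that $w$ is a unit of $\at^{(0,q\rho]}$ and that $|w|_r = |\overline{w}|^r$ for $r \leq q\rho$. The rings $\afont_\alpha \cap \at^{(0,r]}$ are complete, because $\afont_\alpha$ is weakly closed. Each $z = \sum a_i \overline{w}^i$ in $\efont_\alpha$ therefore has a lift $\hat{z} = \sum [a_i] w^i$ in $\afont_\alpha \cap \at^{(0,q\rho]}$, with $|\hat{z}|_r = |z|^r$ for $r \leq q\rho$.

We prove (1) first for $x \in \bfont_\alpha \cap \bt^{(0,\rho]}$, with the better bound $|y|_I \leq \delta(x)$. If $x \notin \afont_\alpha$, then the expansion of $x$ starts with a term $\pi^k[z]$, where $k<0$ and $z \in \efont_\alpha$. We have $|\pi|^k |z|^\rho \leq \delta(x) \leq 1$, so that $|z|<1$ and $|\pi^k \hat{z}|_I = |\pi|^k |z|^\rho \leq \delta(x)$. Subtracting $\pi^k \hat{z}$ from $x$ increases $k$ and does not increase $\delta(x)$. After finitely many steps we reach $\afont_\alpha$, and $y$ is the sum of the terms that were subtracted.

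In general, write $x = \sum_{n \geq 0} z_n$ with $z_n \in \bfont_\alpha \cap \bt^{(0,\rho]}$ tending to $0$ and $|z_n|_\rho \leq \epsilon$ for $n \geq 1$. Then $\delta(z_n) \leq \epsilon$ for all $n \geq 0$, and $\delta(z_n) \to 0$, so we can apply the first case to each $z_n$ and sum. Item (2) follows from (1) by letting $\epsilon$ tend to $0$.
\end{proof}

\begin{theo}\label{criterion}
Let $V$ be an $F$-linear representation of $G_K$. Suppose that $\bt^I \otimes_F V$ has a basis $f=(f_1,\hdots,f_d)$ such that
\begin{enumerate}
\item each $f_i$ is fixed by an open subgroup of $H_K$;
\item each $\phi_q(f_i)$ belongs to $\oplus_{j=1}^d R^J \cdot f_j \subset \bt^J \otimes_F V$.
\end{enumerate}
Then $V$ is overconvergent. Moreover, there exists $M \in \GL_d(R^I)$ such that $fM$ is a basis of $\bt^{(0,q\rho]} \otimes_F V$, and $\phi_q^m(fM)$ is a basis of $\dfont_L^\dagger(V)$ for every large enough level $(L,m)$.
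\end{theo}

\begin{proof}
Let $U \in \GL_d(\bt^I)$ be the matrix of $f$ in a fixed basis of $V$. Condition (2) says that $P = U^{-1}\phi_q(U)$ is in $\M_d(R^J)$. Both conditions are preserved when $U$ is multiplied on the right by an element of $\GL_d(R^I)$. By lemmas \ref{dense} and \ref{newton}, that group is dense in $\GL_d(\bt^I)$, so we may assume that $|U-1|_I \leq c$ for some $0<c<1$. Choose a level $\alpha=(L,m)$ as in lemma \ref{split}, such that $L$ is a Galois extension of $K$, $H_L$ fixes $f$, and $P \in \M_d(R_\alpha^J)$.

Suppose that $\delta(U) \leq \epsilon$ with $0<\epsilon \leq c$. This is true for $\epsilon=c$. We claim that there exists $Y \in \M_d(R_\alpha^I)$ such that
\[ |Y|_I \leq \epsilon \quad\text{and}\quad \delta(U(1+Y)) \leq c \epsilon. \]
The elements $x \in \bt^J$ with $|x|_\rho \leq 1$ and $\delta(x) \leq \epsilon$ form a closed subring. It contains the entries of $U^{-1} = \sum_{n \geq 0} (1-U)^n$ and, by lemma \ref{delta}, those of $\phi_q(U)$. Hence $\delta(P) \leq \epsilon$. By lemma \ref{split}, we can write $P=1+Y+Z$, where $Y \in \M_d(R_\alpha^I)$ satisfies $|Y|_I \leq \epsilon$ and $Z \in \M_d(\at^{(0,\rho]})$. Since $|P-1|_\rho \leq c$, we have $|Z|_\rho \leq c$. Now
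\[ U(1+Y) = \phi_q(U) - UZ, \]
with $\delta(\phi_q(U)) \leq \epsilon^q \leq c\epsilon$ and $\delta(UZ) \leq \delta(U) |Z|_\rho \leq c \epsilon$. This proves the claim.

The matrix $U(1+Y)$ satisfies the same assumptions as $U$, with the same $c$ and the same $\alpha$. We can therefore apply the claim with $\epsilon=c,c^2,c^3,\hdots$ in turn. The product of the resulting matrices $1+Y$ converges in $\GL_d(R_\alpha^I)$, and after multiplying $U$ by this product we have $\delta(U)=0$ and $|U-1|_I \leq c$. Lemma \ref{delta} now gives $U \in \GL_d(\at^{(0,q\rho]})$, and (2) of lemma \ref{split} gives $U^{-1}\phi_q(U) \in \GL_d(\afont_\alpha)$.

By \eqref{lang}, the matrix $\phi_q^m(U)$ is in $\GL_d(\afont)$, and hence in $\GL_d(\bfont^\dagger)$. Its columns form a basis of $\bfont^\dagger \otimes_F V$ that is fixed by $H_L$, and so a basis of $\dfont_L^\dagger(V)$. This remains true at every larger level. Finally, $\bfont_L^\dagger/\bfont_K^\dagger$ is Galois with group $H_K/H_L$, so that $\dfont_L^\dagger(V)$ has a basis fixed by $H_K$ by Hilbert's theorem 90. Hence $V$ is overconvergent.
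\end{proof}

\section{The cyclotomic connection}
\label{cycsec}

In this section, we assume that $K$ contains $\tau(F)$ for all $\tau \in \Sigma$. We start by stating what we need from the cyclotomic theory, for an arbitrary $F$-linear representation $V$ of $G_K$. Let $\calE^\dagger \subset \bt^\dagger$ be the field of overconvergent Laurent series in $X$ with bounded coefficients in $\Qp$.

\begin{theo}[Cherbonnier-Colmez]\label{chercol}
There exist a finite extension $S$ of $\calE^\dagger$ in $\bt^\dagger$, and a basis $e_1,\hdots,e_d$ of $\bt^\dagger \otimes_F V$, such that $S$ and $D = \oplus_{i=1}^d S \cdot e_i$ are stable under $\phi_q$ and $G_K$, and are fixed pointwise by $G_K \cap \ker \chi$.
\end{theo}

\begin{proof}
Write $\bt^\dagger = F \otimes_{F_0} \bt_0^\dagger$, where $\bt_0^\dagger$ is the analogous ring for $\Qp$. By the main theorem of \cite{CC98}, the $\bt_0^\dagger$-vector space $\bt_0^\dagger \otimes_{\Qp} V$ comes by extension of scalars from the cyclotomic $(\phi,\Gamma)$-module of $V$ over $\bfont^\dagger_{K,\cyc}$, a finite extension of $\calE^\dagger$ that contains $F_0$. Pass to the direct summand on which the two actions of $F_0$ agree. It is stable under $\phi_q$ and $G_K$, and it is $\bt_0^\dagger \otimes_{F_0} V = \bt^\dagger \otimes_F V$. This gives the theorem, with $S = F \otimes_{F_0} \bfont^\dagger_{K,\cyc}$.
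\end{proof}

Write $S=\calE^\dagger[y]$ and let $\Phi$ be the minimal polynomial of $y$. Take $\rho \notin p^{\ZZ}$ small enough, and let $*$ stand for $I$, $J$ or $J'$. The closure $\calE^*$ of $\Qp[X,X^{-1}]$ in $\bt^*$ is the ring of analytic functions on the set where $|X| = |\varepsilon-1|^r$ for some $r$ in the interval $*$. Put $S^* = \calE^*[y]$ and $D^* = \oplus_{i=1}^d S^* \cdot e_i$. These are the usual completions of the cyclotomic ring and module, and they have the following properties (see \S\S 2, 4.1 and 5.1 of \cite{B02}).
\begin{enumerate}
\item[(a)] The ring $S^*$ is closed in $\bt^*$, the coefficients of $\Phi$ are in $\calE^*$, and $\Phi'(y)$ is a unit of $S^*$.
\item[(b)] The $e_i$ form a basis of $\bt^* \otimes_F V$. The spaces $S^*$ and $D^*$ are stable under $G_K$, and $\phi_q(D^{J'}) \subset D^J$.
\item[(c)] There is a bounded operator $\nabla$ on $S^*$ and on $D^*$ such that $g = \exp(\log \chi(g) \cdot \nabla)$ whenever $\chi(g)$ is close enough to $1$. It satisfies the Leibniz rule and commutes with $\phi_q$.
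\end{enumerate}
We give $\bt^* \otimes_F V$ the sup norm in the basis $e_1,\hdots,e_d$.

As $\rho \notin p^{\ZZ}$, the function $t=\log(1+X)$ has no zero on the two boundary circles. So $\partial = t^{-1}\nabla$ is a bounded operator on $S^J$, $S^{J'}$, $D^J$ and $D^{J'}$. From $\nabla(1+X)=t(1+X)$, $\phi_q(t)=qt$ and $\nabla(t)=t$, we get
\begin{equation}\label{rules}
\partial(1+X)=1+X, \qquad \partial \circ \phi_q = q \cdot \phi_q \circ \partial, \qquad t^k \partial^k = \nabla(\nabla-1)\cdots(\nabla-k+1).
\end{equation}
If $x \in D^I$, then $\partial^k(x)$ is so far only defined on the boundary, that is in $(\bt^J \times \bt^{J'}) \otimes_F V$. To extend it to the annulus, we use a well-known consequence of Tate's work. Let $\hat{K}_{\cyc} = \Cp^{G_K \cap \ker \chi}$ be the completion of $K(\mu_{p^\infty})$.

\begin{lemm}\label{tate}
If $z \in \hat{K}_{\cyc}$ and $(g(z)-z)/(\chi(g)-1)$ has a limit $z'$ as $\chi(g) \to 1$, then $z'=0$.
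\end{lemm}

\begin{proof}
The normalized traces $\Tr_n : \hat{K}_{\cyc} \to K(\mu_{p^n})$ are continuous, $K$-linear and $G_K$-equivariant, and they converge pointwise to the identity (\S 3.1 of \cite{T67}). If $\chi(g)$ is close to $1$, then $g$ fixes $\Tr_n(z)$. Hence $\Tr_n(z')=0$ for all $n$, and $z'=0$.
\end{proof}

The next proposition is the only step of the proof of theorem A that uses $F$-analyticity.

\begin{prop}\label{poles}
If $V$ is $F$-analytic and $x \in D^I$, then $t_\pi^k \partial^k(x) \in \bt^I \otimes_F V$ for all $k \geq 0$.
\end{prop}

\begin{proof}
Put $x_k = t_\pi^k \partial^k(x)$, and assume by induction that $x_k \in \bt^I \otimes_F V$. That space is closed in $(\bt^J \times \bt^{J'}) \otimes_F V$, so it also contains
\[ w = t_\pi^k \, \nabla (\partial^k x) = \lim_{\chi(g) \to 1} \frac{\chi_\pi(g)^{-k} g(x_k) - x_k}{\chi(g)-1}. \]
Take $\tau \neq \Id$, and let $z = \theta_\tau(x_k)/\theta_\tau(t_\pi)^k \in \Cp \otimes_F^\tau V$. This vector is fixed by $G_K \cap \ker \chi$, and $(g(z)-z)/(\chi(g)-1)$ tends to $\theta_\tau(w)/\theta_\tau(t_\pi)^k$. By hypothesis, $\Cp \otimes_F^\tau V$ has a basis fixed by $G_K$. Lemma \ref{tate}, applied to the coordinates of $z$ in this basis, gives $\theta_\tau(w)=0$.

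Since also $\theta_{\Id}(t_\pi)=0$, every $\theta_\tau$ kills $t_\pi w$, so that $t_\pi w \in t \cdot \bt^I \otimes_F V$ by \eqref{zeros}. But $t_\pi w = t x_{k+1}$ and $t$ is a unit of $\bt^J \times \bt^{J'}$, and therefore $x_{k+1} \in \bt^I \otimes_F V$.
\end{proof}

Let $N \geq 1$ be a bound for the norm of $\partial$ on $S^J$, $S^{J'}$, $D^J$ and $D^{J'}$. Say that $\lambda \in \bt^J$ is \emph{small} if $|\lambda|_\rho \leq 1/(p^2N)$. For such a $\lambda$, and for $x$ in $S^J$ or in $D^J$, put
\[ T_\lambda(x) = \sum_{k \geq 0} \frac{\lambda^k}{k!} \, \partial^k(x). \]
The $k$-th term has norm at most $p^{-k}|x|_\rho$, so the series converges, in $\bt^J$ or in $\bt^J \otimes_F V$. By the Leibniz rule, $T_\lambda : S^J \to \bt^J$ is a continuous homomorphism of $\Qp$-algebras, and $T_\lambda(ax) = T_\lambda(a) T_\lambda(x)$ for $a \in S^J$ and $x \in D^J$. If $\mu$ is also small, then the binomial formula gives
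\begin{equation}\label{taylor}
T_{\lambda+\mu}(x) = \sum_{k \geq 0} \frac{\mu^k}{k!} \, T_\lambda(\partial^k x).
\end{equation}
Finally, if $\chi(g)$ is close enough to $1$, then $g(t)-t=(\chi(g)-1)t$ is small, and (c) and \eqref{rules} give
\begin{equation}\label{galois}
g(x) = \sum_{k \geq 0} (\chi(g)-1)^k \binom{\nabla}{k}(x) = T_{g(t)-t}(x) \quad\text{for all $x \in D^J$.}
\end{equation}
The same definitions and formulas apply on $J'$.

\section{Overconvergence and $F$-analyticity}
\label{mainsec}

We can now prove theorem A.

\begin{theo}\label{main}
If $V$ is an $F$-analytic representation of $G_K$, then $V$ is overconvergent.
\end{theo}

\begin{proof}
We construct a basis as in theorem \ref{criterion}. The conditions on this basis do not change if $K$ is replaced by a finite extension, so we may place ourselves in the setting of section \ref{cycsec}. By lemma \ref{dense}, there are elements $b \in \bt^I$, arbitrarily close to $0$, such that $t/t_\pi+b \in R^I$. Put
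\[ \lambda = b \, t_\pi \qquad\text{and}\qquad t' = t+\lambda \in R^I. \]
We take $b$ so close to $0$ that $\lambda$ is small on $J$ and on $J'$, and $\phi_q(\lambda)/q$ is small on $J$. Let
\[ f_i = T_\lambda(e_i) = \sum_{k \geq 0} \frac{b^k}{k!} \, t_\pi^k \partial^k(e_i). \]
The series converges on both circles, and its terms are in $\bt^I \otimes_F V$ by proposition \ref{poles}. Hence $f_i \in \bt^I \otimes_F V$. Since $|f_i-e_i|_I \leq 1/p$, the $f_i$ form a basis of this module.

We first consider the Galois action. If $g \in G_K$ and $\chi(g)$ is close to $1$, then \eqref{galois} and \eqref{taylor} give, on both circles,
\begin{equation}\label{gfi}
g(f_i) = \sum_{k \geq 0} \frac{g(\lambda)^k}{k!} \, T_{g(t)-t}(\partial^k e_i) = T_{g(t')-t}(e_i).
\end{equation}
If in addition $g$ fixes $t'$, then $g(f_i)=f_i$. As $t' \in R^I$ is fixed by an open subgroup of $H_K$, condition (1) of theorem \ref{criterion} holds.

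Next, we show that $T_\lambda(S^J) \subset R_\alpha^J$ for some level $\alpha$. By \eqref{rules}, the unit $z=T_\lambda(1+X)$ is equal to $(1+X)\exp(\lambda)$. For $n \gg 0$ we have $(1+X)^{p^n} = \exp(p^n t)$, and so
\[ z^{p^n} = \exp(p^n t') \in R^J. \]
Lemma \ref{newton} shows that $z \in R^J$, and then that the inverse $T_\lambda(X^{-1})$ of $z-1$ is in $R^J$. By continuity, $T_\lambda(\calE^J)$ is contained in some $R_\alpha^J$. Now $T_\lambda(y)$ is a root of the polynomial $T_\lambda(\Phi)$, whose derivative at this root is the unit $T_\lambda(\Phi'(y))$. By lemma \ref{newton} again, $T_\lambda(y) \in R^J$. After enlarging $\alpha$, we have $T_\lambda(S^J) \subset R_\alpha^J$ and $t' \in R_\alpha^I$.

It follows that $T_\lambda(D^J)$ is contained in the closed subspace $\oplus_{j=1}^d R_\alpha^J \cdot f_j$ of $\bt^J \otimes_F V$. The element
\[ \mu = \phi_q(\lambda)/q - \lambda = \phi_q(t')/q - t' \]
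is small and belongs to $R_\alpha^J$. By \eqref{rules} and \eqref{taylor}, we have
\[ \phi_q(f_i) = T_{\phi_q(\lambda)/q}(\phi_q(e_i)) = \sum_{k \geq 0} \frac{\mu^k}{k!} \, T_\lambda(\partial^k \phi_q(e_i)) \in \bigoplus_{j=1}^d R_\alpha^J \cdot f_j. \]
This is condition (2) of theorem \ref{criterion}, and so $V$ is overconvergent.
\end{proof}

We now turn to theorem B. Let $\bfont^\dagger_{\rig,K}$ be the Robba ring attached to $\bfont^\dagger_K$. The functor $V \mapsto \dfont^\dagger_{\rig}(V) = \bfont^\dagger_{\rig,K} \otimes_{\bfont^\dagger_K} \dfont^\dagger_K(V)$ is an equivalence between overconvergent representations and \'etale $(\phi_q,\Gamma_K)$-modules over $\bfont^\dagger_{\rig,K}$ (propositions 1.5 and 1.6 of \cite{FX13}, which are stated for $K=F$ and whose proofs apply to any $K$). It remains to compare the two notions of $F$-analyticity.

We recall the second notion (\S 2.1 of \cite{KR09} and \S 1.3 of \cite{FX13}). For $a \in F$ and $n \gg 0$, let $\gamma_n \in \Gamma_K$ be such that $\chi_\pi(\gamma_n) = \exp(p^n a)$, and put $\nabla_a = \lim_n (\gamma_n-1)/p^n$. A $(\phi_q,\Gamma_K)$-module over $\bfont^\dagger_{\rig,K}$ is \emph{$F$-analytic} if $\nabla_a = a \nabla_1$ on it for all $a \in F$. This identity holds on $\bfont^\dagger_{\rig,F}$, and hence on its finite \'etale extension $\bfont^\dagger_{\rig,K}$. It can therefore be checked on a basis, and after a finite extension of $K$.

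These operators can be computed on closed annuli. There exists $r(K)>0$ such that $\bfont_K \cap \bt^{(0,r]}$ is the ring of bounded analytic functions on a half-open annulus for $r \leq r(K)$. If $* \subset (0,r]$ is a closed interval, then $\bfont_K^* = R^*_{(K,0)}$ is the ring of functions on the corresponding closed annulus. If $v$ is a basis of $\dfont_K^\dagger(V)$ that is also a basis of $\bt^{(0,r]} \otimes_F V$, then each $\nabla_a$ is a bounded operator on $\oplus_{i=1}^d \bfont_K^* \cdot v_i$, and $g = \exp(\nabla_{\log \chi_\pi(g)})$ on this space for $g$ close to $1$.

\begin{theo}\label{equiv}
An overconvergent representation $V$ is $F$-analytic if and only if $\dfont^\dagger_{\rig}(V)$ is $F$-analytic.
\end{theo}

\begin{proof}
We may assume that $K$ contains all the $\tau(F)$. Suppose that $V$ is $F$-analytic. Keep the notation of the proof of theorem \ref{main}, and let $M$ be given by theorem \ref{criterion}. Take a large level $\alpha=(L,m)$, such that $M \in \GL_d(R_\alpha^I)$ and $r=\rho/q^m$ is at most $r(L)$. We have $\phi_q^m(R_\alpha^J) = \bfont_L^{[r,r]}$, so that $\nabla_a=a\nabla_1$ on $R_\alpha^J$. By \eqref{gfi} and \eqref{taylor}, if $g$ is close to $1$, then
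\[ g(f_i) = \sum_{k \geq 0} \frac{(g(t')-t')^k}{k!} \, T_\lambda(\partial^k e_i). \]
Hence $\nabla_a(f_i) = \nabla_a(t') \cdot T_\lambda(\partial e_i) = a \nabla_1(f_i)$. By the Leibniz rule, $\nabla_a - a\nabla_1$ kills $fM$, and therefore it kills the image in $\bt^{[r,r]} \otimes_F V$ of the basis $v=\phi_q^m(fM)$ of $\dfont_L^\dagger(V)$. The matrix of $\nabla_a - a\nabla_1$ in the basis $v$ is thus analytic on the annulus given by $(0,r]$ and zero on a circle. So it is zero, and $\dfont^\dagger_{\rig}(V)$ is $F$-analytic.

For the converse, we follow the argument of theorem 7.3 of \cite{B16}. Let $v$ be a basis of $\dfont_K^\dagger(V)$, take $\rho \notin p^{\ZZ}$ small enough, and take $\tau \neq \Id$. The element $\omega=\theta_\tau(t_\pi)$ is nonzero, and $g(\omega) = \tau(\chi_\pi(g)) \omega$. Choose $\omega' \in \Qpbar$ close to $\omega$ and put $\ell = \log(\omega'/\omega)$. If $\ell$ is close enough to $0$, then the series
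\[ w_i = \sum_{k \geq 0} \frac{\ell^k}{k!} \, \theta_\tau(\nabla_1^k v_i) \]
converge to vectors close to the $\theta_\tau(v_i)$, and so to a basis of $\Cp \otimes_F^\tau V$. Let $g$ be in a small enough open subgroup of $G_K$, and put $\beta = \tau(\log \chi_\pi(g))$. We have $g(\ell) = \ell-\beta$. Since $\dfont^\dagger_{\rig}(V)$ is $F$-analytic and $\theta_\tau$ restricts to $\tau$ on $F$, we also have $g(\theta_\tau(\nabla_1^k v_i)) = \sum_{j \geq 0} \beta^j \theta_\tau(\nabla_1^{j+k} v_i)/j!$. The binomial formula now gives $g(w_i)=w_i$, and hence $V$ is $F$-analytic.
\end{proof}

Theorem B follows from theorems \ref{main} and \ref{equiv}.

\begin{rema}
Both theorems hold with coefficients in a finite extension $E$ of $F$, as in \S 10 of \cite{B16}. Indeed, an $E$-linear representation is an $F$-linear one with an action of $E$ by endomorphisms, and our functors carry this action along. The module $\dfont_K^\dagger(V)$ is free over the product of fields $E \otimes_F \bfont_K^\dagger$, because it becomes free after extending scalars to $E \otimes_F \bfont^\dagger$.
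\end{rema}

\end{document}
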